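\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\OI}{\operatorname{ObsInRad}}
\newcommand{\bm}{\partial M}

\title[Dirichlet eigenvalues and boundary concentration]{Sharp bounds for higher Dirichlet eigenvalues\\ and boundary concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Dirichlet eigenvalues of a compact weighted manifold with non-negative weighted Ricci curvature and non-negative weighted mean curvature of the boundary satisfy $\nu_k\le(2k-1)^2\nu_1$. Equality is attained for every $k$ in every dimension $n\ge2$. Only the $1$-weighted Ricci curvature in the directions radial from the boundary has to be non-negative. The inequality is the flat case of a comparison theorem, by which the ground state measure is mapped onto that of a one-dimensional model by a $1$-Lipschitz function. We also bound the observable inscribed radius in terms of $\nu_k$, with optimal leading coefficients. These results sharpen and extend Sakurai's spectral criterion for boundary concentration. Finally, an example shows that the converse of that criterion, which he raised as a question, is false.
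\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Dirichlet spectrum of a weighted manifold with boundary, and its relation to the concentration of measure near the boundary.

\subsection{Motivations}
Throughout, $(M,g)$ is a compact connected Riemannian manifold of dimension $n\ge2$ with non-empty smooth boundary, and $m=e^{-f}\vol_M$ is a probability measure with $f$ smooth. We write $\rho:=d(\cdot,\bm)$ and $D:=\max\rho$. The Dirichlet eigenvalues of $\Delta_f:=-\operatorname{tr}\Hess+g(\nabla f,\nabla\cdot)$ are denoted by
\[
0<\nu_1<\nu_2\le\nu_3\le\cdots,\qquad \nu_k=\nu_{f,k}(M).
\]

Sakurai \cite{S} introduced the \textit{observable inscribed radius}, which measures the size of non-negative $1$-Lipschitz functions vanishing on $\bm$. Since $\rho$ is the largest such function, his definition amounts to
\[
\OI((M,f);-\eta)=\inf\{\,r\ge0\mid m(\{\rho>r\})\le\eta\,\}
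\]
for $\eta\in(0,1)$. A sequence of weighted manifolds is a \textit{boundary concentration family} if this quantity tends to zero for each $\eta$.

Theorem 1.1 of \cite{S} says that $\nu_1\to\infty$ forces boundary concentration. Theorem 1.2 there draws the same conclusion from $\nu_k\to\infty$ for one fixed $k$, provided that $\ric^\infty_f\ge0$ in all directions and $H_{f,\bm}\ge0$ (see Subsection \ref{sec:curv} for the notation). It rests on the estimates
\begin{equation}\label{eq:old}
\nu_k\le Ck^2\nu_1,\qquad \OI((M,f);-\eta)\le\frac{C'k}{\sqrt{\nu_k\,\eta}}
\end{equation}
(Theorems 2.4 and 4.3 in \cite{S}), whose proof gives $C\approx700$. The exponential concentration inequality of Funano and Sakurai \cite{FS1}, \cite{FS2} improves the second bound to $C'k\log(e/\eta)/\sqrt{\nu_k}$. To our knowledge these are the best dimension-free estimates available. Our aim is to find their sharp forms.

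\subsection{Dirichlet eigenvalues and boundary concentration}
We work under the condition
\begin{equation}\label{eq:C0}
N\in(-\infty,1]\cup[n,\infty],\qquad \ric^N_{f,\bm^\perp}\ge0,\qquad H_{f,\bm}\ge0.
\end{equation}
It involves the Ricci curvature in the radial directions only. It is weakest for $N=1$, and it follows from the hypothesis of \eqref{eq:old}.

\begin{thm}\label{thm:ratio}
Assume \eqref{eq:C0}. Then for every $k\ge1$,
\begin{equation}\label{eq:ratio}
\nu_{f,k}(M)\le(2k-1)^2\,\nu_{f,1}(M).
\end{equation}
For all $n\ge2$ and $k\ge1$, equality is attained by a flat $n$-manifold with totally geodesic boundary and constant $f$.

If equality holds for some $k\ge2$, then $D=\pi/(2\sqrt{\nu_1})$, and the normal exponential map identifies $\{\rho<D\}$ with $[0,D)\times\bm$, with
\begin{equation}\label{eq:twisted}
g=dt^2+\exp\Bigl(\frac{2(f(t,z)-f(0,z))}{n-1}\Bigr)g_{\bm}.
\end{equation}
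If in addition $N\neq1$, then $f$ does not depend on $t$, so that \eqref{eq:twisted} is a product metric.
\end{thm}

In the concentration estimate, the product of $k$ and $\log(1/\eta)$ can be replaced by a sum.

\begin{thm}\label{thm:conc}
Assume \eqref{eq:C0}. Then for all $k\ge1$ and $\eta\in(0,1)$,
\begin{equation}\label{eq:conc}
\sqrt{\nu_{f,k}(M)}\;\OI((M,f);-\eta)\le\Bigl(k-\frac12\Bigr)\pi+\frac12\log\frac1\eta.
\end{equation}
If the left hand side is always at most $c_1k+c_2\log(1/\eta)+c_3$ for universal constants $c_1,c_2,c_3$, then $c_1\ge\pi$ and $c_2\ge1/2$.
\end{thm}

Remark 4.5 of \cite{S} asks whether three properties of a sequence are equivalent under non-negative weighted Ricci and mean curvature, for $N=\infty$ or even for $N\le1$. The properties are boundary concentration, $\nu_1\to\infty$, and $\nu_k\to\infty$ for some $k$. By Theorems \ref{thm:ratio} and \ref{thm:conc}, the last two are equivalent and imply the first, for all these $N$. The remaining implication fails, already for flat unweighted $3$-manifolds (Example \ref{ex:counter}).

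\subsection{Comparisons}
Theorem \ref{thm:ratio} is a special case of a comparison theorem. By a \textit{model weight} we mean a smooth function $w:[0,\ell]\to(0,\infty)$, with $0<\ell<\infty$, such that $h:=-w'/w$ is non-decreasing. We put $h(t):=h(\ell)$ for $t>\ell$. Let $\mu_1<\mu_2<\cdots$ be the eigenvalues of
\begin{equation}\label{eq:model}
(w\varphi')'+\mu\,w\varphi=0,\qquad\varphi(0)=\varphi'(\ell)=0,
\end{equation}
and let $\varphi_1,\varphi_2,\dots$ be eigenfunctions, orthonormal in $L^2(w\,dt)$, with $\varphi_1\ge0$. Our hypothesis is
\begin{equation}\label{eq:Lap}
\Delta_f\rho\ge h\circ\rho\quad\text{outside the cut locus of $\bm$}.
\end{equation}
It holds in each of the following cases (Lemma \ref{lem:Lap}):
\begin{enumerate}
\item[(a)] \eqref{eq:C0} holds, and $w\equiv1$;
\item[(b)] $N\in[n,\infty)$, $\ric^N_{f,\bm^\perp}\ge(N-1)\kappa$ and $H_{f,\bm}\ge(N-1)\lambda$ with $\kappa+\lambda^2\ge0$, and $w=s_{\kappa,\lambda}^{N-1}$;
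\item[(c)] $\ric^\infty_{f,\bm^\perp}\ge K\ge0$ and $H_{f,\bm}\ge\Lambda$, and $w=e^{-Kt^2/2-\Lambda t}$.
\end{enumerate}
Here $s_{\kappa,\lambda}$ solves $s''+\kappa s=0$, $s(0)=1$, $s'(0)=-\lambda$. The length $\ell$ is arbitrary, except that in (b) we need $s_{\kappa,\lambda}>0$ on $[0,\ell]$. Cases (b) and (c) include all the curvature bounds in the comparison Theorems 1.3 and 1.4 of \cite{S}.

Let $u\ge0$ be the first Dirichlet eigenfunction of $\Delta_f$ with $\int_Mu^2\,dm=1$.

\begin{thm}\label{thm:comp}
Let $w$ be a model weight. Assume \eqref{eq:Lap} and $\nu_1\le\mu_1$. Then the following hold:
\begin{enumerate}
\item There is an increasing $1$-Lipschitz homeomorphism $T:[0,D]\to[0,\ell]$ such that
\[
(T\circ\rho)_\#(u^2m)=\varphi_1^2\,w\,dt.
\]
\item For every $k\ge1$ we have $\nu_k-\nu_1\le\mu_k-\mu_1$. In particular, $\nu_k\le\mu_k$.
\item If $\nu_k-\nu_1=\mu_k-\mu_1$ for some $k\ge2$, then $D=\ell$, the cut locus of $\bm$ is $\{\rho=\ell\}$, and equality holds in \eqref{eq:Lap}.
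\end{enumerate}
\end{thm}

In the language of Definition 3.1 in \cite{S}, part (1) says that $(M,u^2m)$ dominates the model with its ground state measure. In case (b) with $N=n$, part (2) is optimal for all admissible $\kappa,\lambda,\ell$ and all $k$ (Example \ref{ex:cap}).

The theorem also carries the spectral criterion over to negative curvature bounds.

\begin{cor}\label{cor:neg}
Let $N\in[n,\infty]$ and $\beta\ge0$. If $\ric^N_{f,\bm^\perp}\ge-\beta^2/(N-1)$ and $H_{f,\bm}\ge-\beta$, then for every $k\ge1$,
\[
\sqrt{\nu_k}\le(2k-1)\sqrt{\nu_1}+k\beta.
\]
Hence a sequence of such spaces, along which $n,N,\beta,k$ may vary, is a boundary concentration family whenever $\nu_k/(k^2(1+\beta^2))\to\infty$.
\end{cor}

\begin{rem}
For closed manifolds, dimension-free ratio bounds are due to Funano and Shioya \cite{FSh}, and Liu \cite{Liu} obtained the bound $641k^2$. For the Neumann problem on convex Euclidean domains, Tang and Zhang \cite{TZ} recently proved the sharp bound $k^2$ for $k=2,3$, using polynomials in the first eigenfunction. Our results do not address these two problems.

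The closest sharp result for all $k$ is one-dimensional. Ashbaugh and Benguria \cite{AB1} bounded the ratio of the $k$-th to the first Dirichlet eigenvalue by $k^2$ for Schr\"odinger operators with non-negative potential on an interval. By reflection, this gives the constant $(2k-1)^2$ for the mixed problem on an interval.
\end{rem}

\begin{rem}
Several ingredients of our proof are classical. Trial functions that are multiples of the ground state go back to Payne, P\'olya and Weinberger \cite{PPW}. Functions of the distance from the boundary were used by Makai and P\'olya (see \cite{P}). Comparison with a model having the same first eigenvalue appears in the work of Chiti \cite{Ch} and of Ashbaugh and Benguria \cite{AB2}. For the comparison of spectra through Lipschitz maps see \cite{Mi}, and for the description of such maps on the line by isoperimetric profiles see \cite{BH}. The new step is the estimate of the profile of $\rho_\#(u^2m)$ in Section \ref{sec:ground}.
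\end{rem}

\subsection{Organization}
Section \ref{sec:prelim} collects facts on the distance from the boundary and on the models. Section \ref{sec:ground} proves part (1) of Theorem \ref{thm:comp}. Section \ref{sec:eigen} proves the other two parts, Theorem \ref{thm:ratio} and Corollary \ref{cor:neg}. Section \ref{sec:conc} contains the proof of Theorem \ref{thm:conc} and the counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curvatures and Laplacians}\label{sec:curv}
For $z\in\bm$, let $\gamma_z$ be the inward unit speed normal geodesic, and set $\tau(z):=\sup\{t\mid\rho(\gamma_z(t))=t\}$. We put
\[
\ric^N_f:=\ric_g+\Hess f-\frac{df\otimes df}{N-n}.
\]
The last term is omitted for $N=\infty$, and also for $N=n$, where $f$ is required to be constant. The inequality $\ric^N_{f,\bm^\perp}\ge K$ means that $\ric^N_f(\gamma_z'(t))\ge K$ for all $z$ and $0<t<\tau(z)$. Let $H_z$ be the sum of the principal curvatures at $z$, positive for Euclidean balls. Then $H_{f,\bm}$ is the infimum of $H_{f,z}:=H_z+g(\nabla f,\gamma_z'(0))$.

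We use the following standard facts (see \cite{S1} and Section 2 of \cite{S}). The function $\tau$ is positive and continuous, with maximum $D$. The map $(t,z)\mapsto\gamma_z(t)$ is a diffeomorphism from $\{0\le t<\tau(z)\}$ onto the complement of the cut locus, and the cut locus is a null set. In these coordinates $\rho=t$ and
\begin{equation}\label{eq:polar}
dm=\theta_f(t,z)\,dt\,dz,\qquad\Delta_f\rho=-\partial_t\log\theta_f,
\end{equation}
where $dz$ is the Riemannian measure of $\bm$. The density $\theta_f$ is smooth up to $t=\tau(z)$, and positive for $t<\tau(z)$.

The next lemma is known (\cite{S}, \cite{S1}, \cite{S2}; see also \cite{W} for $N=1$). We recall the proof because its equality case will be needed.

\begin{lem}\label{lem:Lap}
In each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)}, the function $w$ is a model weight and \eqref{eq:Lap} holds.
\end{lem}
\begin{proof}
Put $q(t):=\Delta_f\rho(\gamma_z(t))$, so that $q(0)=H_{f,z}$. The Bochner formula and the Cauchy--Schwarz inequality give
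\begin{equation}\label{eq:Bochner}
q'=\ric^\infty_f(\gamma_z')+|\Hess\rho|^2\ge\ric^\infty_f(\gamma_z')+\frac{(q-\partial_tf)^2}{n-1}.
\end{equation}
In case (c) we get $q\ge Kt+\Lambda$, as required.

In case (b) we get $q'\ge(N-1)\kappa+q^2/(N-1)$. The function $-(N-1)s_{\kappa,\lambda}'/s_{\kappa,\lambda}$ solves the corresponding equation with initial value $(N-1)\lambda$, and its derivative is $(N-1)(\kappa+\lambda^2)/s_{\kappa,\lambda}^2\ge0$. By Riccati comparison it is finite and at most $q$ on $[0,\tau(z))$.

In case (a) we have $\ric^1_f\ge\ric^N_f$, and \eqref{eq:Bochner} reads
\begin{equation}\label{eq:N1}
q'+\frac{2\,\partial_tf}{n-1}\,q\ge\ric^1_f(\gamma_z')+\frac{q^2}{n-1}\ge0.
\end{equation}
Thus $e^{2f/(n-1)}q$ is non-decreasing, and $q\ge0$.
\end{proof}

\subsection{Model spaces}
Fix a model weight $w$. On $(0,\ell]$ we define
\begin{gather*}
P:=\varphi_1^2\,w,\qquad Z:=\varphi_1'/\varphi_1,\\
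a(s):=\frac1{P(s)}\int_0^sP,\qquad c(s):=\frac1{P(s)}\int_s^\ell P.
\end{gather*}
Then $P'=(2Z-h)P$, and
\begin{equation}\label{eq:ode}
\begin{gathered}
Z'=-\mu_1-Z^2+hZ,\\
a'+(2Z-h)a=1,\qquad c'+(2Z-h)c=-1.
\end{gathered}
\end{equation}
Let $F(s):=\int_0^sP$. The \textit{profile} of the model is $\mathcal I:=P\circ F^{-1}:[0,1]\to[0,\infty)$.

\begin{lem}\label{lem:model}
The following hold:
\begin{enumerate}
\item $Z'<0$, and $Z$ maps $(0,\ell]$ onto $[0,\infty)$;
\item $\mathcal I$ is concave, $a'\ge0$, and $c'\le0$;
\item $Z/c$ is positive and non-decreasing on $(0,\ell)$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $w\varphi_1'$ strictly decreases to $0$, so $Z>0$ on $(0,\ell)$. Also $Z(\ell)=0$, and $Z(s)\sim1/s$ as $s\to0$. Differentiating \eqref{eq:ode} gives $(PZ')'=Ph'Z\ge0$. Since $Z'(\ell)=-\mu_1<0$, we obtain (1).

It follows that $2Z-h$ is decreasing. Hence so is $\mathcal I'=(2Z-h)\circ F^{-1}$. Moreover,
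\begin{align*}
P(s)&=\int_0^s(2Z-h)P\ge(2Z-h)(s)\int_0^sP,\\
-P(s)&\le\int_s^\ell(2Z-h)P\le(2Z-h)(s)\int_s^\ell P.
\end{align*}
Together with \eqref{eq:ode} this proves (2).

Finally, $(PZ)'=(Z^2-\mu_1)P$, so
\[
\frac{Z(s)}{c(s)}=\frac{\int_s^\ell(\mu_1-Z^2)P}{\int_s^\ell P}.
\]
This is the weighted mean over $[s,\ell]$ of an increasing function, which gives (3).
\end{proof}

\subsection{Semi-decreasing functions}
We call a function $\psi$ on an interval \textit{semi-decreasing} if on each compact subinterval $\psi(t)-Ct$ is non-increasing for some $C$. Such a function is differentiable almost everywhere, and
\begin{equation}\label{eq:semi}
\psi(t_2)-\psi(t_1)\le\int_{t_1}^{t_2}\psi'\,dt\qquad(t_1\le t_2).
\end{equation}
Suppose that $\psi$ is semi-decreasing and locally bounded below by positive constants. Let $\Theta(t,x)$, $x>0$, be locally Lipschitz and non-decreasing in $x$. Then $\Theta(t,\psi(t))$ is semi-decreasing, because
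\[
\Theta(t_2,\psi(t_2))\le\Theta\bigl(t_2,\psi(t_1)+C(t_2-t_1)\bigr)\le\Theta(t_1,\psi(t_1))+C'(t_2-t_1).
\]

\section{Ground state measures}\label{sec:ground}
In this section we assume \eqref{eq:Lap} and $\nu_1\le\mu_1$.

\subsection{Differential inequalities}
For $t\in[0,D]$ we set
\begin{gather*}
S(t):=\int_{\{\tau>t\}}u^2\theta_f\,dz,\qquad E(t):=\int_{\{\tau>t\}}|\nabla u|^2\theta_f\,dz,\\
G(t):=\int_0^t(E-\nu_1S).
\end{gather*}
Thus $\rho_\#(u^2m)=S\,dt$. The functions $S$ and $E$ are bounded, and $S(t)=O(t^2)$ as $t\to0$. Since $\tau$ is continuous and $u>0$ in the interior, $S$ has a positive lower bound on each compact subset of $(0,D)$. The function $G$ is Lipschitz, with $G(0)=G(D)=0$.

\begin{lem}\label{lem:system}
The function $S$ is semi-decreasing, and almost everywhere on $(0,D)$
\begin{equation}\label{eq:system}
S'\le2G-hS,\qquad G'\ge\frac{G^2}{S}-\mu_1S.
\end{equation}
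\end{lem}
\begin{proof}
Put $G_0(t):=\int_{\{\tau>t\}}u\,(\partial_tu)\,\theta_f\,dz$. Let $\chi$ be a Lipschitz function on $[0,D]$. Testing $\Delta_fu=\nu_1u$ against $\chi(\rho)u$ and integrating by parts, we get
\[
0=\int_0^D(\chi'G_0+\chi G')\,dt=\int_0^D\chi'\,(G_0-G)\,dt.
\]
Hence $G=G_0$ almost everywhere. The Cauchy--Schwarz inequality now gives $G^2\le SE$ almost everywhere, and the second inequality follows from $\nu_1\le\mu_1$.

By \eqref{eq:polar} we have $\partial_t(u^2\theta_f)=(2u\,\partial_tu-u^2\Delta_f\rho)\theta_f$. Let $t_1<t_2$. We integrate this over $t_1<t<\min\{t_2,\tau(z)\}$ and then over $z$, and obtain
\begin{equation}\label{eq:deficit}
\begin{split}
S(t_2)-S(t_1)={}&\int_{t_1}^{t_2}(2G-hS)\,dt-\int_{\{t_1<\rho<t_2\}}(\Delta_f\rho-h\circ\rho)\,u^2\,dm\\
&-\int_{\{t_1<\tau\le t_2\}}(u^2\theta_f)(\tau(z),z)\,dz.
\end{split}
\end{equation}
Here $\Delta_f\rho$ is the pointwise Laplacian off the cut locus. The last two integrals are non-negative, which proves the remaining assertions.
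\end{proof}

\begin{lem}\label{lem:J}
On $(0,\min\{\ell,D\})$, the function $J:=G-ZS$ is non-negative and non-decreasing.
\end{lem}
\begin{proof}
Since $Z\ge0$, the function $-J$ is semi-decreasing. By \eqref{eq:ode} and \eqref{eq:system}, almost everywhere
\[
J'\ge\frac{G^2}S-\mu_1S-Z'S-Z(2G-hS)=\frac{(G-ZS)^2}{S}\ge0.
\]
Also $J(t)\to0$ as $t\to0$. The lemma follows from \eqref{eq:semi}.
\end{proof}

\subsection{Mass estimates}
To each $t\in(0,D)$ we attach the point
\[
\sigma(t):=Z^{-1}\bigl(G_+(t)/S(t)\bigr)\in(0,\ell]
\]
of the model, where $G_+:=\max\{G,0\}$. Lemma \ref{lem:J} gives $\sigma(t)\le t$, and hence $h(t)\ge h(\sigma(t))$. Therefore \eqref{eq:system} implies that almost everywhere on $\{G>0\}$
\begin{equation}\label{eq:auto}
S'\le(2Z-h)(\sigma)\,S,\qquad G'\ge(Z(\sigma)^2-\mu_1)\,S.
\end{equation}
Almost everywhere on $\{G\le0\}$ we have $\sigma=\ell$ and $S'\le-h(\ell)S$.

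The following lemma is the key estimate.

\begin{lem}\label{lem:mass}
For every $t\in(0,D)$,
\[
a(\sigma(t))\,S(t)\le\int_0^tS,\qquad c(\sigma(t))\,S(t)\le\int_t^DS.
\]
\end{lem}
\begin{proof}
For $b\in\{a,c\}$, $x>0$ and $y\in\mathbb R$, put
\[
\Theta_b(x,y):=x\,b\bigl(Z^{-1}(y_+/x)\bigr).
\]
This function is locally Lipschitz, and $\Theta_b(S,G)=b(\sigma)S$. For $y>0$,
\[
\partial_x\Theta_b=b-\frac{Zb'}{Z'},\qquad\partial_y\Theta_b=\frac{b'}{Z'},
\]
where the model functions are evaluated at $Z^{-1}(y/x)$. From Lemma \ref{lem:model} we read off
\begin{equation}\label{eq:signs}
\partial_x\Theta_a\ge0\ge\partial_y\Theta_a,\qquad\partial_x\Theta_c\le0\le\partial_y\Theta_c.
\end{equation}
The sign of $\partial_x\Theta_c$ comes from part (3) of that lemma, which says $Z'c-Zc'\ge0$. The equation for $Z'$ in \eqref{eq:ode} also gives
\begin{equation}\label{eq:flow}
(2Z-h)\,\partial_x\Theta_b+(Z^2-\mu_1)\,\partial_y\Theta_b=b'+(2Z-h)b.
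\end{equation}
The right hand side is $1$ for $b=a$, and $-1$ for $b=c$.

Consider first $\psi:=\Theta_a(S,G)$. Since $\Theta_a$ is non-decreasing in $x$ for every $y$, the function $\psi$ is semi-decreasing on $(0,D)$. By \eqref{eq:auto}, \eqref{eq:signs} and \eqref{eq:flow}, we have $\psi'\le S$ almost everywhere on $\{G>0\}$. On $\{G\le0\}$ we have $\psi=a(\ell)S$, so almost everywhere on this set
\[
\psi'=a(\ell)S'\le-a(\ell)h(\ell)S=(1-a'(\ell))S\le S.
\]
As $0\le\psi\le a(\ell)S$, we have $\psi(t)\to0$ as $t\to0$. Now \eqref{eq:semi} gives the first estimate.

The second estimate is trivial when $G(t)\le0$, because $c(\ell)=0$. Suppose that $G(t)>0$, and let $t_*\in(t,D]$ be the first zero of $G$ after $t$. By \eqref{eq:auto}, \eqref{eq:signs} and \eqref{eq:flow}, the function $-\Theta_c(S,G)$ is semi-decreasing on $[t,t_*)$, with derivative at most $S$ almost everywhere. Hence for $t'\in(t,t_*)$,
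\begin{equation}\label{eq:right}
c(\sigma(t))S(t)\le\int_t^DS+G(t')\,\frac{c(\sigma(t'))}{Z(\sigma(t'))}.
\end{equation}
There are points $t'$ arbitrarily close to $t_*$ with $G(t')\le\sqrt{\mu_1}\,S(t')$. Otherwise \eqref{eq:system} would make the positive function $G$ increasing just before its zero $t_*$. At these points $\sigma(t')\ge Z^{-1}(\sqrt{\mu_1})$, so the last quotient in \eqref{eq:right} is bounded, by Lemma \ref{lem:model} (3). Letting $t'\to t_*$ along them, we obtain the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp} {\rm(1)}]
Put $X(t):=\int_0^tS$. Fix $t\in(0,D)$, and write $x:=X(t)$ and $y:=F(\sigma(t))$. Lemma \ref{lem:mass} states that
\[
y\,S(t)\le x\,\mathcal I(y),\qquad(1-y)\,S(t)\le(1-x)\,\mathcal I(y).
\]
The profile is concave and non-negative on $[0,1]$. If $x\le y$, then the first inequality gives $S(t)\le\frac xy\,\mathcal I(y)\le\mathcal I(x)$. If $x>y$, then the second gives $S(t)\le\frac{1-x}{1-y}\,\mathcal I(y)\le\mathcal I(x)$. Thus $S\le\mathcal I\circ X$ on $(0,D)$.

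The map $T:=F^{-1}\circ X$ is an increasing homeomorphism from $[0,D]$ onto $[0,\ell]$, and it pushes $S\,dt$ forward to $P\,dt$. It is locally Lipschitz on $(0,D)$, with $T'=S/(\mathcal I\circ X)\le1$ almost everywhere. Hence it is $1$-Lipschitz.
\end{proof}

\section{Dirichlet eigenvalues}\label{sec:eigen}

\subsection{Comparison and rigidity}
We now transplant the model eigenfunctions to $M$ by the map $T\circ\rho$.

\begin{proof}[Proof of Theorem \ref{thm:comp} {\rm(2)} and {\rm(3)}]
The functions $\Psi_j:=\varphi_j/\varphi_1$ are smooth on $[0,\ell]$ and orthonormal in $L^2(P\,dt)$. They satisfy
\begin{equation}\label{eq:Psi}
(P\Psi_j')'=-(\mu_j-\mu_1)P\Psi_j,
\end{equation}
and $P\Psi_j'$ vanishes at both endpoints. Hence $\int_0^\ell\Psi_i'\Psi_j'P=(\mu_j-\mu_1)\delta_{ij}$.

Take $\Psi\in\operatorname{span}\{\Psi_1,\dots,\Psi_k\}$ with $\int_0^\ell\Psi^2P=1$, and put $\chi:=\Psi\circ T\circ\rho$. Then $\chi u\in H^1_0(M,m)$, and $\int_M\chi^2u^2\,dm=1$ by part (1). Testing the equation for $u$ against $\chi^2u$, we get
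\begin{equation}\label{eq:test}
\begin{split}
\int_M|\nabla(\chi u)|^2\,dm-\nu_1&=\int_M|\nabla\chi|^2u^2\,dm=\int_0^D\Psi'(T)^2\,(T')^2S\,dt\\
&\le\int_0^\ell(\Psi')^2P\,dt\le\mu_k-\mu_1.
\end{split}
\end{equation}
The functions $\chi u$ form the unit sphere of a $k$-dimensional space, so the min-max principle proves (2).

Suppose that $\nu_k-\nu_1=\mu_k-\mu_1$ with $k\ge2$. Then some $\Psi$ gives equality throughout \eqref{eq:test}, and necessarily $\Psi=\pm\Psi_k$. By \eqref{eq:Psi}, the zeros of $\Psi_k'$ in $(0,\ell)$ are isolated. Since $T$ is injective, $T'=1$ almost everywhere. Therefore $D=\ell$, and $S=P$ almost everywhere.

Now $G(\ell)=Z(\ell)=0$, so the function $J$ of Lemma \ref{lem:J} tends to $0$ at $\ell$. Hence it vanishes identically. Thus $S=G/Z$ is continuous on $(0,\ell)$, equals $P$ there, and satisfies $S'=2G-hS$. It follows that the last two integrals in \eqref{eq:deficit} vanish whenever $0<t_1<t_2<\ell$.

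The vanishing of the first of them gives equality in \eqref{eq:Lap}. By \eqref{eq:polar}, this implies $\theta_f(\tau(z),z)>0$ for all $z$. The vanishing of the second then shows that the open set $\{\tau<\ell\}$ has measure zero. Hence $\tau\equiv\ell$, which proves (3).
\end{proof}

\subsection{Sharpness}
The first example attains equality in \eqref{eq:ratio}.

\begin{ex}\label{ex:Moebius}
Let $M$ be the quotient of the flat product $[-\ell,\ell]\times(\mathbb R^{n-1}/\epsilon\mathbb Z^{n-1})$ by the free involution $(x,y)\mapsto(-x,y+\epsilon e_1/2)$, and let $f$ be constant. For $n=2$ this is a M\"obius band. The eigenfunctions that do not depend on $y$ are even in $x$, so they are the functions $\cos((2j-1)\pi x/(2\ell))$. All other eigenvalues exceed $4\pi^2/\epsilon^2$. Given $k$, we therefore have
\[
\nu_j=\frac{(2j-1)^2\pi^2}{4\ell^2}\qquad(j=1,\dots,k)
\]
once $\epsilon$ is small.
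\end{ex}

The second example shows that Theorem \ref{thm:comp} (2) cannot be improved in case (b) with $N=n$.

\begin{ex}\label{ex:cap}
Write $s:=s_{\kappa,\lambda}$, and take $L>\ell$ with $s>0$ on $[0,L]$. Let $\mu_j(L)$ be the eigenvalues of \eqref{eq:model} for $w=s^{n-1}$ on $[0,L]$. Let $v$ solve $v''+\kappa v=0$ with $v(L)=0$ and $v'(L)=-1$. For small $\epsilon>0$, the graphs of $\epsilon s$ and $v$ cross at a point $L-O(\epsilon)$. Follow $\epsilon s$ up to this point, and $v$ afterwards. Smooth the resulting concave corner by convolution with a very narrow even non-negative kernel, normalized so as to fix the solutions of $y''+\kappa y=0$. This gives a smooth function $R$ with $R''+\kappa R\le0$. It equals $v$ near $L$, and equals $\epsilon s$ on an interval $[0,L_\epsilon]$ with $L_\epsilon=L-O(\epsilon)$.

The metric $dt^2+R(t)^2g_{\mathbb S^{n-1}}$ defines a smooth disc. Its radial Ricci curvature is at least $(n-1)\kappa$, and its boundary has mean curvature $(n-1)\lambda$. The non-radial eigenvalues are at least $(n-1)/\max R^2$, so they diverge as $\epsilon\to0$. The $j$-th radial eigenvalue $\nu$ stays bounded, as one sees from test functions supported in $(0,\ell)$. Its eigenfunction $\phi$ satisfies
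\[
R(t)^{n-1}\phi'(t)=\nu\int_t^LR^{n-1}\phi.
\]
Since $R/s$ is non-increasing, this gives $\max|\phi'|\le O(\epsilon)\max|\phi|$ on $[L_\epsilon,L]$. Hence the $j-1$ interior zeros of $\phi$ lie in $(0,L_\epsilon)$, and $\phi'(L_\epsilon)/\phi(L_\epsilon)=O(\epsilon)$. Regular Sturm--Liouville eigenvalues depend continuously on the endpoint and on the Robin parameter, so $\nu_j\to\mu_j(L)$ as $\epsilon\to0$.

Extending $\varphi_1$ by a constant shows that $\mu_1(L)<\mu_1(\ell)$. Thus the discs satisfy the hypotheses of Theorem \ref{thm:comp} for small $\epsilon$. Letting $\epsilon\to0$ and then $L\downarrow\ell$, we get $\nu_k-\nu_1\to\mu_k-\mu_1$.
\end{ex}

\subsection{Universal inequalities}
It remains to choose suitable models.

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Take $w\equiv1$ and $\ell:=\pi/(2\sqrt{\nu_1})$. Then $\mu_j=(2j-1)^2\nu_1$, and \eqref{eq:ratio} follows from Lemma \ref{lem:Lap} and Theorem \ref{thm:comp}. Example \ref{ex:Moebius} attains equality.

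If equality holds for some $k\ge2$, then Theorem \ref{thm:comp} (3) gives $\tau\equiv D=\ell$ and $q\equiv0$, in the notation of Lemma \ref{lem:Lap}. By \eqref{eq:N1}, we have $\ric^1_f(\gamma_z')=0$ and equality in \eqref{eq:Bochner}. Hence the metrics $g_t$ of the level sets of $\rho$ satisfy
\[
\partial_tg_t=2\Hess\rho=\frac{2\,\partial_tf}{n-1}\,g_t,
\]
which integrates to \eqref{eq:twisted}. For $N\neq1,n$, the difference $\ric^1_f-\ric^N_f$ is a positive multiple of $df\otimes df$, and so $\partial_tf=0$. For $N=n$ the function $f$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:neg}]
Condition \eqref{eq:Lap} holds for $w=e^{\beta t}$ and any $\ell$. For finite $N$ this is case (b) with $\lambda=-\beta/(N-1)$ and $\kappa=-\lambda^2$. For $N=\infty$ it is case (c). The Pr\"ufer angle $\vartheta$ of $\varphi_j$, given by $\tan\vartheta=\sqrt{\mu_j}\,\varphi_j/\varphi_j'$, satisfies
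\[
\vartheta'=\sqrt{\mu_j}+\beta\sin\vartheta\cos\vartheta,\qquad\vartheta(0)=0,\qquad\vartheta(\ell)=(j-\tfrac12)\pi.
\]
Hence $|\sqrt{\mu_j}-(2j-1)\pi/(2\ell)|\le\beta/2$. Choose $\ell$ so that $\pi/(2\ell)=\sqrt{\nu_1}+\beta/2$. Then $\nu_1\le\mu_1$, and Theorem \ref{thm:comp} gives
\[
\sqrt{\nu_k}\le\sqrt{\mu_k}\le(2k-1)\sqrt{\nu_1}+k\beta.
\]
For a sequence as in the statement we get $\nu_1\to\infty$. This implies boundary concentration, since $\int_M\rho^2\,dm\le1/\nu_1$.
\end{proof}

\section{Boundary concentration phenomena}\label{sec:conc}

\subsection{Observable inscribed radii}
Assume \eqref{eq:C0}. Let $A(t):=\int_{\{\tau>t\}}\theta_f\,dz$ be the density of $\rho_\#m$. It is positive on $[0,D)$ and zero afterwards. By Lemma \ref{lem:Lap} and \eqref{eq:polar}, it is non-increasing. The proof of the next lemma uses an explicit substitute for the Pr\"ufer angle.

\begin{lem}\label{lem:decay}
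For all $t_0,r\ge0$ and $k\ge1$,
\[
A(t_0+r)\le A(t_0)\exp\bigl((2k-1)\pi-2\sqrt{\nu_k}\,r\bigr).
\]
\end{lem}
\begin{proof}
We may assume that $t_0+r<D$. Fix $\omega\in(0,\sqrt{\nu_k})$, and define on $[t_0,D)$
\[
\zeta(t):=\omega(t-t_0)+\frac12\log\frac{A(t)}{A(t_0)},\qquad\xi(t):=\sup_{[t_0,t]}\zeta.
\]
It suffices to prove that $\xi<(k-\frac12)\pi$, and then to let $\omega\to\sqrt{\nu_k}$.

Since $\zeta(t)-\omega t$ is non-increasing, $\xi$ is Lipschitz, with $\xi(t_0)=0$ and $0\le\xi'\le\omega$. If $\zeta(t)<\xi(t)$, then $\xi$ is constant immediately to the right of $t$. Hence $\zeta=\xi$ wherever $\xi'$ exists and is positive.

Put $B:=e^{\omega(t-t_0)-\xi}$ and $y:=B\sin\xi$. By the convexity of the square,
\begin{align*}
(y')^2&=B^2\bigl((\omega-\xi')\sin\xi+\xi'\cos\xi\bigr)^2\\
&\le\omega B^2\bigl((\omega-\xi')\sin^2\xi+\xi'\cos^2\xi\bigr).
\end{align*}
Moreover $AB^2=A(t_0)e^{2(\zeta-\xi)}$, which equals $A(t_0)$ wherever $\xi'>0$. Therefore, almost everywhere,
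\begin{equation}\label{eq:phase}
\bigl((y')^2-\omega^2y^2\bigr)A\le\omega A(t_0)\,\xi'\cos2\xi.
\end{equation}

Suppose that $\xi$ reaches $(k-\frac12)\pi$. Choose $t_0<t_1<\dots<t_k<D$ with $\xi(t_j)=j\pi$ for $j<k$ and $\xi(t_k)=(k-\frac12)\pi$. The right hand side of \eqref{eq:phase} has integral zero over each $[t_{j-1},t_j]$. Let $y_j$ equal $y$ on this interval and zero elsewhere, except that $y_k$ is continued beyond $t_k$ by the constant $y(t_k)$. The $k$ functions $y_j\circ\rho$ are Lipschitz, are not identically zero, and vanish on $\bm$. They are non-zero on disjoint sets, and their Rayleigh quotients are at most $\omega^2$. Hence $\nu_k\le\omega^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Integrating Lemma \ref{lem:decay} over $t_0\in[0,\infty)$, we obtain
\[
m(\{\rho>r\})\le\exp\bigl((2k-1)\pi-2\sqrt{\nu_k}\,r\bigr).
\]
This proves \eqref{eq:conc}.

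In Example \ref{ex:Moebius}, $\rho$ is uniformly distributed on $[0,\ell]$, so the left hand side of \eqref{eq:conc} equals $(1-\eta)(k-\frac12)\pi$. Letting $k\to\infty$ and then $\eta\to0$ gives $c_1\ge\pi$.

For the unit ball of $\mathbb R^n$, the observable inscribed radius is $1-\eta^{1/n}$, and Cheeger's inequality gives $\sqrt{\nu_1}\ge n/2$. The product of these two quantities has lower limit at least $\frac12\log(1/\eta)$ as $n\to\infty$. Letting $\eta\to0$ gives $c_2\ge1/2$.
\end{proof}

\subsection{Concentration with bounded eigenvalues}
We close with the counterexample to the converse raised in Remark 4.5 of \cite{S}.

\begin{ex}\label{ex:counter}
Fix a non-zero smooth function $\chi:\mathbb R\to[0,1]$ with compact support and $|\chi''|\le1/2$. For large integers $j$, regard $R_j:=\chi+1/j$ as a function on $\mathbb R/j^3\mathbb Z$. Consider the flat solid tori
\[
M_j:=\{(x,y)\in(\mathbb R/j^3\mathbb Z)\times\mathbb R^2\mid|y|\le R_j(x)\}
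\]
with normalized volume. Since $R_jR_j''\le1$, the boundary has mean curvature
\[
\frac{1+(R_j')^2-R_jR_j''}{R_j\,(1+(R_j')^2)^{3/2}}\ge0.
\]
The volume of $M_j$ is at least $\pi j$. The part lying over the support of $\chi$ has bounded volume, and $\rho\le1/j$ on the rest. Hence $\{M_j\}$ is a boundary concentration family.

On the other hand, every $M_j$ contains the fixed open set $\{|y|<\chi(x)\}$. By domain monotonicity, $\nu_k(M_j)$ stays bounded for each $k$. Products with flat tori give such examples in any dimensions $n_j\ge3$.
\end{ex}

\end{document}
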